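\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\s{{\mathfrak s}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\Var{{\rm Var}}
\def\Tr{{\rm Tr}}
\def\ep{\varepsilon}
\def\phi{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{claim}[1]{\par\vskip4mm{\bf #1.}\ \slshape}{\par\vskip3mm}

\begin{document}

\title[Sharp normal approximation for weighted sums]
{SHARP NORMAL APPROXIMATION FOR WEIGHTED SUMS\\ OF DEPENDENT RANDOM VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average Kolmogorov distance between the distributions of weighted sums
and the normal law is shown to be at most of order $1/n$ under a second order
correlation condition. This removes both the logarithmic factor and the
symmetry hypothesis from a theorem of Bobkov, Chistyakov and G\"otze.
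The bound follows from a two-sided estimate which holds for every random
vector and is accompanied by an exponential deviation inequality. Independent
summands, log-concave measures and orthonormal systems serve as examples.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Given a random vector $X=(X_1,\dots,X_n)$ in $\R^n$, $n\ge2$, and a point
$\theta$ of the unit sphere $S^{n-1}$, put
$$
S_\theta=\theta_1X_1+\dots+\theta_nX_n,\qquad F_\theta(x)=\P\{S_\theta\le x\}.
$$
We study the size of
$$
\rho(F_\theta,\Phi)=\sup_x|F_\theta(x)-\Phi(x)|,
$$
where $\Phi$ is the standard normal distribution function, with density $\phi$,
and $\theta$ is drawn from the uniform probability measure $\s_{n-1}$ on the
sphere. Integration over $\s_{n-1}$ is denoted by $\E_\theta$. The letters
$c,c_1,c_2,\dots$ stand for positive constants, absolute unless otherwise
stated, whose values may change between occurrences. We call $X$ isotropic
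if $\E X=0$ and its covariance matrix is the identity $I_n$.

For an isotropic vector with independent components, equal weights give
in general only the Berry--Esseen rate $1/\sqrt n$. Klartag and Sodin \cite{KS}
discovered that typical weights do much better:
\begin{equation}\label{KS}
\s_{n-1}\Big\{\rho(F_\theta,\Phi)\ge\frac{c\bar\beta_4}{n}\,r\Big\}\le2e^{-\sqrt r}
\quad(r\ge0),\qquad \bar\beta_4=\frac1n\sum_{k=1}^n\E X_k^4.
\end{equation}
To treat dependent components, Bobkov, Chistyakov and G\"otze \cite{BCG2}
introduced the smallest constant $\Lambda=\Lambda(X)$ in the second order
correlation condition
$$
\Var\bigg(\sum_{i,j=1}^na_{ij}X_iX_j\bigg)\le\Lambda\sum_{i,j=1}^na_{ij}^2,
\qquad a_{ij}\in\R.
$$
For isotropic vectors with a symmetric distribution they proved that
\begin{equation}\label{BCG}
\E_\theta\,\rho(F_\theta,\Phi)\le\frac{c\log n}{n}\,\Lambda.
\end{equation}
In \cite{BCG3} they dispensed with symmetry, assuming a Poincar\'e inequality
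and keeping the logarithm. Recently Klartag \cite{K} obtained the bound $c/n$
for isotropic log-concave vectors. His proof goes through an $L^2$-estimate
for the densities of $S_\theta$, which in the setting of \eqref{BCG} need not exist.

Our first result shows that neither the logarithm nor the symmetry is
needed in \eqref{BCG}. It also refines the dependence on $\Lambda$, by means of
the functional $\sigma_4^2=\frac1n\Var(|X|^2)$.

\begin{claim}{Theorem 1.1}
For any isotropic random vector $X$ in $\R^n$ with finite $\Lambda$,
\begin{equation}\label{main}
\E_\theta\,\rho(F_\theta,\Phi)\le\frac cn\,\big(\sqrt\Lambda+\sigma_4^2\big)
\le\frac{3c}{n}\,\Lambda.
\end{equation}
Moreover, for all $r\ge0$,
\begin{equation}\label{maintail}
\s_{n-1}\Big\{\rho(F_\theta,\Phi)\ge\frac cn\,\big(\sqrt\Lambda+\sigma_4^2\big)\,r\Big\}
\le2e^{-r}.
\end{equation}
\end{claim}

Each of the terms $\sqrt\Lambda$ and $\sigma_4^2$ is of the correct order, and
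so is the exponent in \eqref{maintail}, cf. Proposition 3.3.

Theorem 1.1 is a consequence of a two-sided bound which requires no
hypothesis on $X$. Write
$$
X=\sqrt n\,RV,\qquad R\ge0,\quad|V|=1,
$$
taking for $V$ a fixed unit vector when $X=0$. Let $Y=\sqrt n\,R^*V^*$ be an
independent copy of $X$, and put $U=\min\{R-1,1\}$, $\zeta=\ip V{V^*}$. Define
$$
A=A(X)=|\E U|+\E U^2+D,\qquad
D=\Big(\E\,(\zeta+\zeta^2+\zeta^3+\zeta^4)-\frac1n\Big)^{1/2}.
$$

\begin{claim}{Theorem 1.2}
For every random vector $X$ in $\R^n$,
\begin{equation}\label{two}
c_1A-\frac1n\,\le\,\E_\theta\,\rho(F_\theta,\Phi)\,\le\,c_2A.
\end{equation}
Moreover, for all $r\ge0$,
\begin{equation}\label{tail}
\s_{n-1}\{\rho(F_\theta,\Phi)\ge cAr\}\le2e^{-r}.
\end{equation}
\end{claim}

Thus, down to the level $1/n$, the order of the average distance is determined
by two moments of the length of $X$ and four moments of the cosine of the angle between
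$X$ and $Y$. The term $1/n$ cannot be omitted from \eqref{two}, since always
$A\ge1/n$, while $F_\theta=\Phi$ for a standard normal vector. If more
moments are used, it can be replaced by any negative power of $n$ (Theorem 8.1).

In the independent case, \eqref{tail} gives \eqref{KS} with $e^{-r}$ in place
of $e^{-\sqrt r}$. For isotropic log-concave vectors, Letwin
\cite[Theorem 1.2]{Le} has shown that $\Lambda\le8$. Together with
\eqref{maintail}, this strengthens the mean square estimate of \cite{K}
as follows.

\begin{claim}{Corollary 1.3}
If $X$ is isotropic and has a log-concave distribution, then
$$
\s_{n-1}\Big\{\rho(F_\theta,\Phi)\ge\frac{cr}{n}\Big\}\le2e^{-r},\qquad r\ge0.
$$
\end{claim}

The proofs do not use characteristic functions. We replace $\theta$ by a
Gaussian vector and expand the distribution function in Hermite polynomials.
The main step is a maximal inequality for the terms of order four and higher.
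In it, each value of $X$ is smoothed at its own scale, determined by its
correlation with the rest of the distribution.

In Section 2 we compare $A$ with $\Lambda$ and reduce Theorem 1.1 to
Theorem 1.2. Examples are collected in Section 3. The smoothing is described
in Section 4, the maximal inequality is proved in Section 5, and a
concentration inequality in Section 6. These tools are combined in Section 7
to give the upper bounds. Lower bounds and rates faster than $1/n$ are
treated in Section 8. Section 9 comments on earlier work and on the origin of
the methods.

\section{{\bf The Functional $A$ and the Second Order Correlation Condition}}

For vectors, matrices and tensors alike, $|\cdot|$ denotes the Euclidean
(Hilbert--Schmidt) norm. If $f=f(X)$, we write $f^*=f(Y)$. Then
\begin{equation}\label{gram}
|\E fV^{\otimes k}|^2=\E\,ff^*\zeta^k.
\end{equation}
Put $T_k=\E V^{\otimes k}$ and $\tau=\E U^2$, and let $\kappa$ be the largest
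eigenvalue of $T_2$. Since $\Tr\,T_2=1$,
$$
D^2=|T_1|^2+\Big|T_2-\frac1nI_n\Big|^2+|T_3|^2+|T_4|^2.
$$
Also $|T_4|=(\E\zeta^4)^{1/2}\ge\E\zeta^2=|T_2|^2\ge1/n$. Hence
\begin{equation}\label{basic}
\frac1n\le|T_4|\le D\le2,\qquad\kappa\le\frac1n+D\le2D.
\end{equation}
We shall often restrict expectations to the event $Q=\{\frac12\le R\le2\}$.
On $Q$ we have $U=R-1$, while $|U|\ge\frac12$ on its complement $Q^c$.

\begin{claim}{Lemma 2.1}
For any bounded $f=f(X)$ and any $k\ge1$,
$$
|\E fV^{\otimes k}|^2\le\kappa\,\E f^2.
$$
\end{claim}

{\bf Proof.} Regard a tensor $T$ of order $k$ with $|T|=1$ as a family of
$n^{k-1}$ vectors $t_j\in\R^n$. As $|V|=1$, Cauchy's inequality gives
$\ip T{V^{\otimes k}}^2\le\sum_j\ip{t_j}V^2$, and the mean of this sum is at most
$\kappa$. Hence $(\E f\ip T{V^{\otimes k}})^2\le\kappa\,\E f^2$.
\qed

\begin{claim}{Proposition 2.2}
If $X$ is isotropic and $\E|X|^4<\infty$, then
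$$
A\le\frac cn\bigg[\Var(|X|)+\Big(\frac1n\,\E\ip XY^3\Big)^{1/2}
+\Big(\frac1{n^2}\,\E\ip XY^4\Big)^{1/2}\bigg].
$$
\end{claim}

{\bf Proof.} From $\E R^2=1$ we get $\E(R-1)^2=2(1-\E R)\le2\,\Var(R)$.
Since $|U|\le|R-1|$ and $|U-(R-1)|\le(R-1)^2$, it follows that
\begin{equation}\label{rad}
|\E U|+\tau\le\frac5n\,\Var(|X|).
\end{equation}
Put $\alpha_k=|\E(RV)^{\otimes k}|=(n^{-k}\,\E\ip XY^k)^{1/2}$. For $1\le k\le4$, write
$$
T_k-\E(RV)^{\otimes k}=\E\,(1-R^k1_Q)V^{\otimes k}-\E\,1_{Q^c}(RV)^{\otimes k}.
$$
Here $|1-R^k1_Q|\le15\,|U|$, so the first term has norm at most
$15\sqrt{\kappa\tau}$ by Lemma 2.1. By \eqref{gram} and H\"older's inequality,
the norm of the second term is at most
$\alpha_4^{k/4}\,\P(Q^c)^{1-k/4}\le\alpha_4+4\tau$.
Since $\E RV=0$ and $\E(RV)^{\otimes2}=\frac1nI_n$, we obtain
$$
D\le c\,\big(\sqrt{D\tau}+\tau+\alpha_3+\alpha_4\big).
$$
Thus $D\le c\,(\tau+\alpha_3+\alpha_4)$, and \eqref{rad} completes the proof.
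\qed

\begin{claim}{Proposition 2.3}
If $X$ is isotropic, then $A\le\frac cn(\sqrt\Lambda+\sigma_4^2)$ and
$\sqrt\Lambda+\sigma_4^2\le3\Lambda$.
\end{claim}

{\bf Proof.} Let $M_4^4=\sup_\theta\E S_\theta^4$. By
\cite[Propositions 2.1--2.2]{BCG2}, we have $M_4^4\le1+\Lambda$,
$\sigma_4^2\le\Lambda$ and $\Lambda\ge\frac12$. This gives the second assertion.
For the first one we may assume $\sigma_4^2\le n$, because $A\le4$. Then
$$
\E\ip XY^4\le M_4^4\,\E|Y|^4\le2n^2M_4^4\le6n^2\Lambda.
$$
Also $\Var(|X|)\le\E(|X|-\sqrt n)^2\le\sigma_4^2$. Finally, for any matrix $M$ with
$|M|=1$, we have $\E X_i\ip{MX}X={\rm cov}(X_i,\ip{MX}X)\le\sqrt\Lambda$, so that
$$
\E\ip XY^3=\sum_{i=1}^n|\E X_iX^{\otimes2}|^2\le n\Lambda.
$$
It remains to apply Proposition 2.2.
\qed

\vskip3mm
Hence Theorem 1.2 implies Theorem 1.1. If the distribution of $X$ is symmetric,
then $\E\ip XY^3=0$, and the same proof gives $A\le c\,(M_4^2+\sigma_4^2)/n$.
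In that case the rate $1/n$ only requires $M_4$ and $\sigma_4$ to be bounded.

\section{{\bf Classes of Distributions and Optimality of the Bounds}}

This section illustrates Theorems 1.1--1.2 and is not used in their proofs.
We begin with independent components, where $\Lambda$ may be much larger
than $\bar\beta_4$.

\begin{claim}{Corollary 3.1}
If $X$ is isotropic and has independent components with finite fourth
moments, then
$$
\s_{n-1}\Big\{\rho(F_\theta,\Phi)\ge\frac{c\bar\beta_4}{n}\,r\Big\}\le2e^{-r},
\qquad r\ge0.
$$
\end{claim}

{\bf Proof.} We have $\bar\beta_4\ge1$, $\Var(|X|)\le\sigma_4^2\le\bar\beta_4$, and
$$
\E\ip XY^3=\sum_k(\E X_k^3)^2\le n\bar\beta_4,\qquad
\E\ip XY^4\le\sum_k(\E X_k^4)^2+3n^2\le4n^2\bar\beta_4^2.
$$
By Proposition 2.2, $A\le c\bar\beta_4/n$.
\qed

\vskip3mm
If an isotropic vector satisfies the Poincar\'e inequality
$\lambda_1\Var(u(X))\le\E|\nabla u(X)|^2$, then $\Lambda\le4/\lambda_1$
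(\cite[Proposition 3.4]{BCG2}). Theorem 1.1 then gives the rate
$1/(\lambda_1n)$ with tails $e^{-r}$. This improves the rate
$(\log n)/(\lambda_1n)$ and the tails $e^{-\sqrt r}$ of \cite[Theorem 1.1]{BCG3}.

For distributions on a sphere, the additive term in \eqref{two} disappears.

\begin{claim}{Corollary 3.2}
If $X$ is isotropic and $|X|=\sqrt n$ a.s., then $\E_\theta\,\rho(F_\theta,\Phi)$
is equivalent, within absolute factors, to
$$
\Big(\frac1{n^3}\,\E\ip XY^3+\frac1{n^4}\,\E\ip XY^4\Big)^{1/2}.
$$
\end{claim}

{\bf Proof.} The displayed quantity equals $A$. In addition, $|X|=\sqrt n$ a.s. implies
$\E_\theta\,\rho(F_\theta,\Phi)\ge\rho(\E_\theta F_\theta,\Phi)\ge c/n$, by
\cite[Proposition 2.6]{BCG4}. Now apply \eqref{two}.
\qed

\vskip3mm
In this setting $A^2\le2\,\E\zeta^2=2/n$. For the trigonometric system
$(\sqrt2\cos kt,\sqrt2\sin kt)_{1\le k\le n/2}$, with $n$ even and $t$ uniform on
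$(-\pi,\pi)$, we have $\zeta\ge\cos1$ whenever $|t-t^*|\le2/n$. For the
system of all $n=2^d-1$ non-constant Walsh functions, $\P\{\zeta=1\}=\frac1{n+1}$.
In both cases the average distance is therefore exactly of order $1/\sqrt n$.
In \cite{BCG4} it was located between multiples of $(\log n)^{-4}/\sqrt n$ and
$(\log n)/\sqrt n$.

\begin{claim}{Proposition 3.3}
Within the class of isotropic symmetric distributions:

$a)$ If $n$ is a power of $4$ and $m\le n/2$ is a positive integer, there is $X$ with
$\sigma_4=0$, $\Lambda=n/m$ and $\E_\theta\,\rho(F_\theta,\Phi)\ge c\sqrt\Lambda/n$.

$b)$ If $\frac1n\le p\le\frac12$, there is $X$ with
$\Lambda=\sigma_4^2=\frac{np+2}{1-p}$ and $\rho(F_\theta,\Phi)\ge\Lambda/(12n)$ for all $\theta$.

$c)$ In \eqref{maintail}, $e^{-r}$ cannot be replaced by $e^{-\psi(r)}$ with
$\psi(r)/r\to\infty$ as $r\to\infty$.
\end{claim}

{\bf Proof.} $a)$ For such $n$ there are $\frac n2+1$ orthonormal bases of $\R^n$
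with $\ip e{e'}^2=1/n$ for any $e,e'$ from different bases (Kerdock codes,
cf. \cite{CCKS}). Choose $m$ of them, and let $X$ be uniform on the resulting
$2mn$ points $\pm\sqrt n\,e$. For a symmetric matrix $M$ with traceless part $M_0$,
$$
\Var\ip{MX}X=\frac nm\sum_e\ip{M_0e}e^2.
$$
The sum over one basis is the squared norm of the projection of $M$ onto the
span of the corresponding matrices $e\otimes e-\frac1nI_n$. These $m$ subspaces
are mutually orthogonal, so $\Lambda=n/m$. Since
$\E\zeta^4\ge\P\{|\zeta|=1\}=\Lambda/n^2$, Corollary 3.2 applies.

$b)$ Let $X=0$ with probability $p$, and otherwise let $X$ be centered normal
with covariance $I_n/(1-p)$. For symmetric $M$,
$$
\Var\ip{MX}X=\frac{p\,(\Tr M)^2+2|M|^2}{1-p}.
$$
This gives the stated value of $\Lambda=\sigma_4^2$, which is at most $6np$.
Every $F_\theta$ has a jump of size $p$, so $\rho(F_\theta,\Phi)\ge p/2$.

$c)$ Let $X_k$ be independent symmetric signs, so that $\Lambda=2$.
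If $\theta_1\ge0.99$, Chebyshev's inequality gives $\P\{|S_\theta|\le\frac12\}<0.1$,
whence $\rho(F_\theta,\Phi)>0.1$. This cap has measure at least $e^{-cn}$,
and it corresponds to $r$ of order $n$.
\qed

\section{{\bf Gaussian Coefficients and Smoothing}}

Let $g$ be a standard normal vector in $\R^n$, defined on a separate
probability space. The symbols $\E_g$, $\P_g$ and $\|\cdot\|_p$ refer to this
space, while $\E$ and $\P$ leave $g$ fixed. A tilde marks the objects which
are built from a standard normal vector $\tilde X$ in place of $X$. By Proposition 2.3
and \eqref{basic},
\begin{equation}\label{tildeA}
\tilde A\le c/n\le cA.
\end{equation}
Consider
$$
G(x)=\P\{R\ip Vg\le x\}.
$$
The vector $\theta=g/|g|$ has distribution $\s_{n-1}$, and we have
$G(x)=F_\theta(x\sqrt n/|g|)$, $\tilde G(x)=\Phi(x\sqrt n/|g|)$. Therefore
\begin{equation}\label{scale}
\rho:=\rho(F_\theta,\Phi)=\sup_x|G(x)-\tilde G(x)|.
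\end{equation}

We recall some standard facts, cf. \cite{J}. Let $H_k$ be the monic Hermite
polynomials. The correspondence $v^{\otimes k}\mapsto H_k(\ip vg)$, $|v|=1$,
extends to a linear map $\HH_k$ on symmetric tensors of order $k$. The ranges of
these maps are mutually orthogonal in $L^2$, and
\begin{equation}\label{iso}
\|\HH_k(T)\|_2=\sqrt{k!}\,|T|,\qquad\|\HH_k(T)\|_4\le3^{k/2}\sqrt{k!}\,|T|,
\end{equation}
the inequality being hypercontractivity. The Ornstein--Uhlenbeck operator
$P_tu(z)=\E_g\,u(tz+\sqrt{1-t^2}\,g)$ multiplies $\HH_k(T)$ by $t^k$.
In dimension one it sends the indicator $h_1(b,z)=1_{\{z\le b\}}$ to
\begin{equation}\label{mehler}
h_t(b,z)=\Phi\Big(\frac{b-tz}{\sqrt{1-t^2}}\Big)=\sum_{k\ge0}t^ka_k(b)H_k(z),
\qquad a_k=\frac{(-1)^k}{k!}\,\Phi^{(k)},
\end{equation}
for $0\le t<1$. For $t=1$ the series converges to $h_1$ in $L^2(\phi(z)\,dz)$.

Fix an even integer $\ell\ge4$. In Sections 4, 5 and 8 the constants may depend
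on $\ell$. Only $\ell=4$ is needed for Theorems 1.1--1.2. Put
$$
\ep=|T_\ell|=(\E\zeta^\ell)^{1/2},\qquad
w=\ip{T_\ell}{V^{\otimes\ell}}=\E(\zeta^\ell\,|\,X).
$$
Then $0<\ep\le1$, $0\le w\le\ep$ and $\E w=\ep^2$. Using
$2|ff^*|\le f^2+f^{*2}$ in \eqref{gram}, we get
\begin{equation}\label{schur}
|\E fV^{\otimes k}|^2\le\E f^2w,\qquad k\ge\ell.
\end{equation}
The scale of smoothing is governed by the random variables
$$
\delta=\frac14\Big(\frac w\ep+\ep\Big),\qquad q=\sqrt{1-\delta^4}.
$$
They satisfy
\begin{equation}\label{delta}
\frac\ep4\le\delta\le\frac12,\qquad\E\delta=\frac\ep2,\qquad
w\le4\ep\delta,\qquad1-q\le\delta.
\end{equation}
On the event $Q$ define $b(x)=qx/R\pm\delta$, so that $\frac14\le b'(x)\le2$, and let
$$
G^\pm(x)=\E\,1_Q\,h_q(b(x),\ip Vg)
=\E\,1_Q\,\Phi\Big(\frac{q\,(x/R-\ip Vg)\pm\delta}{\delta^2}\Big).
$$
Since $\Phi(-1/\delta)\le\delta$, for all real $y,z$ we have
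$$
\Phi\Big(\frac{q(y-z)-\delta}{\delta^2}\Big)-\delta\le1_{\{z\le y\}}
\le\Phi\Big(\frac{q(y-z)+\delta}{\delta^2}\Big)+\delta.
$$
Hence, for all $x$ and $g$,
\begin{equation}\label{sand}
G^-(x)-\ep\le G(x)\le G^+(x)+\ep+\P(Q^c).
\end{equation}
The estimates below hold for either sign, and we omit the sign from the remaining
notation. By \eqref{mehler},
\begin{equation}\label{dec}
G^\pm(x)=\sum_{k=0}^{\ell-1}\HH_k(B_k(x))+N(x),\qquad
B_k(x)=\E\,1_Q\,q^ka_k(b(x))\,V^{\otimes k},
\end{equation}
where $N(x)=\sum_{k\ge\ell}\HH_k(B_k(x))$. For each $g$, the functions $G^\pm$,
$B_k$, $N$ and $P_tN$ are smooth in $x$ and vanish at $-\infty$, because
$\delta$ is bounded away from zero. Here and below $P_t$ acts on the variable $g$.

\section{{\bf A Maximal Inequality}}

The remainder in \eqref{dec} admits the following bound. Note that $P_0N=0$.

\begin{claim}{Proposition 5.1}
For $0\le t<1$,
$$
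\Big\|\sup_x|N(x)-P_tN(x)|\Big\|_4\le c\,\ep\,(1-t)^{1/8}.
$$
\end{claim}

To prove it, we represent $N$ as an average of polynomials of degree $\ell$ in a
Gaussian vector, with coefficients depending on an independent Gaussian vector.

\begin{claim}{Lemma 5.2}
Let $0<r<1$ and $s=\sqrt{1-r}$. For all $b,z\in\R$,
$$
(1-r)^\ell\,\partial_r^\ell h_r(b,z)=\int_{-\infty}^\infty
\Phi^{(\ell)}\Big(\frac{b-\sqrt r\,\xi}s\Big)H_\ell(\eta)\,\phi(z')\,dz',
$$
where $\xi=\sqrt r\,z+sz'$ and $\eta=sz-\sqrt r\,z'$.
\end{claim}

{\bf Proof.} Both sides are continuous in $z$ and have at most polynomial growth.
It is thus enough to compare their means when $z$ is normal with variance one
and an arbitrary mean $\lambda$. The mean of $h_r(b,z)$ is $\Phi(b-r\lambda)$, so the
left-hand side has mean $s^{2\ell}\lambda^\ell\,\Phi^{(\ell)}(b-r\lambda)$.

On the right, $\xi$ and $\eta$ become independent normal variables with variance
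one and means $\sqrt r\,\lambda$ and $s\lambda$. The mean of $H_\ell(\eta)$ is
$(s\lambda)^\ell$. The mean of $\Phi((b-\sqrt r\,\xi)/s)$ is $\Phi(b-r\lambda)$.
Differentiating this $\ell$ times in $b$, we find that the first factor has mean
$s^\ell\,\Phi^{(\ell)}(b-r\lambda)$, as required.
\qed

\vskip3mm
{\bf Proof of Proposition 5.1.} Let $g'$ be an independent copy of $g$.
For $0<r<1$ and $s=\sqrt{1-r}$, the vectors $\xi=\sqrt r\,g+sg'$ and
$\eta=sg-\sqrt r\,g'$ are independent and standard normal. On $Q$ put
$$
y(x)=\frac{b(x)-\sqrt r\,\ip V\xi}s,\qquad
\chi_r=\frac{(q-r)_+^{\ell-1}-(tq-r)_+^{\ell-1}}{(\ell-1)!\,(1-r)^{\ell-1}},
$$
and define
$$
W_r(x)=\E\,1_Q\,\chi_r\,\Phi^{(\ell)}(y(x))\,H_\ell(\ip V\eta).
$$
The operator $P_t$ replaces $h_q$ by $h_{tq}$. Apply Taylor's formula with integral
remainder to $r\mapsto h_r$ about zero, evaluated at $q$ and at $tq$. By Lemma 5.2,
\begin{equation}\label{repr}
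N(x)-P_tN(x)=\int_0^1\E_{g'}W_r(x)\,\frac{dr}{1-r}.
\end{equation}
The integrand vanishes for $r$ near $1$, since $q$ is bounded away from $1$.

Fix $r$, and let $m_r=\min\{1,\frac{1-t}{1-r}\}$ and $Q_r=Q\cap\{q>r\}$. Then
$0\le1_Q\chi_r\le m_r1_{Q_r}$. On $Q_r$ we have $\delta^4=1-q^2\le2s^2$, so that, by
\eqref{delta},
\begin{equation}\label{light}
w^2\le c\,\ep^2s\qquad\text{on }Q_r.
\end{equation}
The function $W_r$ is smooth in $x$ and vanishes at $-\infty$. Hence
$$
\sup_xW_r(x)^4\le4\int|W_r|^3|W_r'|\,dx\le\frac3s\int\big(W_r^4+(sW_r')^4\big)\,dx.
$$
Both $W_r(x)$ and $sW_r'(x)$ have the form $\E fH_\ell(\ip V\eta)$, where $f$ does not
depend on $\eta$ and satisfies $f^2\le c\,m_r^2\,1_{Q_r}e^{-y(x)^2/2}$. By \eqref{iso} and
\eqref{schur}, the fourth moment of such an expression with respect to $\eta$ is
at most $c\,(\E f^2w)^2$. Writing this square as an expectation over $(X,Y)$, we get
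\begin{equation}\label{four}
\Big\|\sup_x|W_r|\Big\|_4^4\le c\,m_r^4\ \E\,1_{Q_r}1_{Q_r}^*\,ww^*J,
\end{equation}
where
$$
J=\frac1s\int\E_\xi\,e^{-y(x)^2/2}\,e^{-y^*(x)^2/2}\,dx.
$$

Since $b'\ge\frac14$, we have $\frac1s\int e^{-y(x)^2/2}\,dx\le c$. In particular, $J\le c$.
Now suppose that $r\ge\frac12$ and $|\zeta|\le\frac12$. Conditionally on $\ip V\xi$,
the variable $y^*(x)$ is then normal with variance
$r(1-\zeta^2)/s^2\ge3/(8s^2)$. The conditional mean of $e^{-y^*(x)^2/2}$ is
therefore at most $cs$, and so $J\le cs$. In the remaining cases
$s+\zeta^\ell\ge2^{-\ell}$. Thus always
$$
J\le c\,(s+\zeta^\ell).
$$
By \eqref{light}, the expectation in \eqref{four} does not exceed
$$
cs\,(\E w)^2+c\,\ep^2s\ \E\zeta^\ell=2c\,\ep^4s.
$$
Consequently $\|\sup_x|W_r|\|_4\le c\,\ep\,m_r(1-r)^{1/8}$. It remains to apply the
inequalities of Minkowski and Jensen in \eqref{repr}, and to note that
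$\int_0^1m_r(1-r)^{-7/8}\,dr\le10\,(1-t)^{1/8}$.
\qed

\section{{\bf Higher Order Concentration in Gauss Space}}

A polynomial of degree four in $g$ has in general tails of order $e^{-\sqrt r}$.
To reach $e^{-r}$, we use bounds on directional derivatives. For a
bounded Borel function $v$ on $\R^n$, put $v_s(z)=\E_g\,v(z+\sqrt s\,g)$. We denote
by $\nabla^k$ the tensor of partial derivatives of order $k$, and by $\partial_e$ the
derivative in the direction $e$.

\begin{claim}{Proposition 6.1}
Suppose that $\E_g\,v(g)=0$ and, for some $K>0$,
$$
|\nabla^kv_1(0)|\le K,\qquad|\partial_e\nabla^kv_s(z)|\le Ks^{-(k+1)/2},\qquad
|\nabla^4v_s(z)|\le Ks^{-2}
$$
for $k=1,2,3$ and all $z\in\R^n$, $e\in S^{n-1}$, $0<s\le1$. Then
$$
\E_g\exp\Big\{\frac{P_tv(g)}{10K}\Big\}\le\frac2{1-t},\qquad0\le t<1.
$$
\end{claim}

{\bf Proof.} By homogeneity, let $K=\frac1{10}$. Put
$$
\gamma_k=s^{k-1}|\nabla^kv_s|^2,\qquad\gamma=\gamma_1+\gamma_2+\gamma_3,\qquad
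\Psi(s,z)=v_s+s\gamma.
$$
The heat operator $\LL=\frac12\Delta-\partial_s$ annihilates $v_s$ and its derivatives.
Hence $\LL(s\gamma_k)=\gamma_{k+1}-k\gamma_k$, and
$$
\LL\Psi=\gamma_4-\gamma_1-\gamma_2-2\gamma_3\le\gamma_4-\gamma.
$$
The second hypothesis gives $|\nabla(s\gamma_k)|\le2K\sqrt{\gamma_k}$ for $k\le3$. Thus
$|\nabla\Psi|^2\le(1+2\sqrt3\,K)^2\gamma\le2\gamma$. Using the third hypothesis, we arrive at
$$
\LL e^\Psi=\Big(\LL\Psi+\frac12|\nabla\Psi|^2\Big)e^\Psi\le\gamma_4\,e^\Psi\le\frac1s\,e^\Psi.
$$
For $s$ bounded away from zero, $\Psi$ and its derivatives are bounded. So the
function $m(s)=\E_g\exp\{\Psi(s,\sqrt{1-s}\,g)\}$ may be differentiated, and
$$
m'(s)=-\E_g\,(\LL e^\Psi)(s,\sqrt{1-s}\,g)\ge-m(s)/s.
$$
By the first hypothesis, it follows that $s\,m(s)\le m(1)\le e^{3K^2}\le2$.
Finally, for $s=1-t^2$ we have $P_tv(g)=v_s(tg)\le\Psi(s,tg)$.
\qed

\section{{\bf Proof of the Upper Bounds}}

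In this section $\ell=4$, so that $\ep\le A$, $\kappa\le2A$ and $\P(Q^c)\le4\tau\le4A$.
We first consider the terms of low order in \eqref{dec}. Note that
$\tilde T_1=0$, $\tilde T_2=\frac1nI_n$ and $\tilde T_3=0$.

\begin{claim}{Lemma 7.1}
For all $x\in\R$ and $k=1,2,3$,
$$
|B_0(x)-\Phi(x)|\le cA,\qquad|B_k'(x)-a_k'(x)\,\tilde T_k|\le cA\,e^{-|x|}.
$$
\end{claim}

{\bf Proof.} On $Q$ we have $|\Phi(b(x))-\Phi(x/R)|\le c\delta$, and the second
derivative of $R\mapsto\Phi(x/R)$ is bounded uniformly in $x$. Hence
$$
|1_Q\Phi(b(x))-\Phi(x)+x\phi(x)\,U|\le c\,(\delta+U^2).
$$
This also holds on $Q^c$, where $|U|\ge\frac12$. Taking expectations gives the first bound.

The function $(\alpha,\beta,q)\mapsto q^k\alpha\,a_k'(\alpha x+\beta)$ has gradient of length at
most $ce^{-|x|}$ on $[\frac14,2]\times[-1,1]\times[0,1]$. On $Q$ we compare its values at
$(q/R,\pm\delta,q)$ and $(1,0,1)$, while on $Q^c$ we again use $|U|\ge\frac12$. This gives
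$$
|1_Q\,q^kb'(x)\,a_k'(b(x))-a_k'(x)|\le c\,(|U|+\delta)\,e^{-|x|}.
$$
By Lemma 2.1 and $\E\delta^2\le\ep$,
$$
|B_k'(x)-a_k'(x)T_k|\le c\sqrt{\kappa(\tau+\ep)}\ e^{-|x|}\le cA\,e^{-|x|}.
$$
It remains to recall that $|T_k-\tilde T_k|\le D$ for $k\le3$.
\qed

\vskip3mm
{\bf Proof of \eqref{tail}.} Use the sign $+$ for $X$ and the sign $-$ for
$\tilde X$, and put
$$
u(x)=\big(G^+(x)-B_0(x)\big)-\big(\tilde G^-(x)-\tilde B_0(x)\big).
$$
By \eqref{tildeA}, \eqref{sand} and Lemma 7.1, applied to both vectors,
\begin{equation}\label{red}
G(x)-\tilde G(x)\le u(x)+cA.
\end{equation}
We have $u=L_1+L_2+L_3+N-\tilde N$, where $L_k=\HH_k(B_k-\tilde B_k)$. Lemma 7.1
and integration from $-\infty$ give, for $k=1,2,3$,
\begin{equation}\label{low}
\|L_k'(x)\|_2\le cAe^{-|x|},\qquad|B_k(x)-\tilde B_k(x)|\le cA,\qquad
\E_g\sup_x|L_k(x)|\le cA.
\end{equation}
Fix $t\in[0,1)$, and write $p(x)=P_tu(x)$. We need three estimates for $p$.

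First, $L_k-P_tL_k=(1-t^k)L_k$. So \eqref{low} and Proposition 5.1 yield
\begin{equation}\label{e1}
\E_g\sup_x|u(x)-p(x)|\le cA\,(1-t)^{1/8}.
\end{equation}

Second, by orthogonality, \eqref{iso} and \eqref{schur},
$$
\|\partial_xP_tN(x)\|_2^2=\sum_{k\ge4}k!\,t^{2k}|B_k'(x)|^2
\le4\,\E\,1_Q\,w\sum_{k\ge0}k!\,t^{2k}a_k'(b(x))^2.
$$
The last sum is the Gaussian mean square of $z\mapsto\partial_bh_t(b,z)$ at $b=b(x)$.
This function is positive, is bounded by $(1-t)^{-1/2}$, and has mean
$\phi(b(x))\le ce^{-2|x|}$. Hence
$\|\partial_xP_tN(x)\|_2\le c\,\ep\,(1-t)^{-1/4}e^{-|x|}$, and similarly for $\tilde N$.
Together with \eqref{low}, this gives
\begin{equation}\label{e2}
\int\|p'(x)\|_2\,dx\le\frac{cA}{1-t}.
\end{equation}

Third, for fixed $x$ we apply Proposition 6.1 to $u(x)$, viewed as a function
$v$ of $g$. It has mean zero, and $\nabla^kv_1(0)=k!\,(B_k(x)-\tilde B_k(x))$ is
controlled by \eqref{low}. Up to an additive constant,
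$$
v(z)=\E\,\psi(\ip Vz)-\E\,\tilde\psi(\ip{\tilde V}z),\qquad\psi=1_Q\,h_q(b(x),\cdot).
$$
Since $0\le\psi\le1$, its convolution $\psi_s$ with the centered normal density of variance
$s$ satisfies $|\psi_s^{(k)}|\le cs^{-k/2}$ for $k\le4$. By Lemma 2.1, the bound
$\E\ip Ve^2\le\kappa$ and \eqref{schur},
\begin{align*}
\big|\E\,\psi_s^{(k+1)}(\ip Vz)\,\ip Ve\,V^{\otimes k}\big|&\le c\,\kappa\,s^{-(k+1)/2}
\qquad(k=1,2,3),\\
\big|\E\,\psi_s^{(4)}(\ip Vz)\,V^{\otimes4}\big|&\le c\,\ep\,s^{-2}.
\end{align*}
The same holds with tildes. Thus Proposition 6.1 applies with $K=c_0A$, and for
$\lambda=1/(20c_0A)$ we get
\begin{equation}\label{e3}
\|e^{\lambda p(x)}\|_2^2\le\frac2{1-t},\qquad x\in\R.
\end{equation}

Since $p(-\infty)=0$, we have $\sup_xe^{\lambda p(x)}\le1+\lambda\int|p'|\,e^{\lambda p}\,dx$.
By Cauchy's inequality, \eqref{e2} and \eqref{e3},
\begin{equation}\label{e4}
\E_g\sup_xe^{\lambda p(x)}\le\frac c{(1-t)^2}.
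\end{equation}
Given $r\ge0$, choose $1-t=e^{-8r}$. Markov's inequality turns \eqref{e1} and
\eqref{e4} into
$$
\P_g\Big\{\sup_x|u-p|\ge A\Big\}\le ce^{-r},\qquad
\P_g\Big\{\lambda\sup_xp\ge17r\Big\}\le ce^{-r}.
$$
In view of \eqref{red}, $\sup_x(G-\tilde G)<c_1A(1+r)$ outside a set of probability
at most $ce^{-r}$. Exchanging the roles of $X$ and $\tilde X$ gives the same bound for
$\tilde G-G$, since all the estimates above depend on the two vectors only through
$A+\tilde A$. By \eqref{scale},
$$
\s_{n-1}\{\rho(F_\theta,\Phi)\ge c_1A(1+r)\}\le c_2e^{-r},
$$
where we may assume $c_2\ge1$. Replacing $r$ by $r+\log c_2$, we obtain \eqref{tail}
for $r\ge\log2$. For smaller $r$ it is trivial.
\qed

\vskip3mm
Integration over $r$ gives the upper bound in \eqref{two}. By Proposition 2.3,
this also completes the proof of Theorem 1.1.

\section{{\bf From the Normal Approximation to Moments}}

We derive the lower bound in \eqref{two} from a statement which covers all
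polynomial rates. For an even integer $\ell\ge4$, put
$$
\Delta_{jk}=\E\,U^jV^{\otimes k}-\E\,\tilde U^j\tilde V^{\otimes k},\qquad
A_\ell=n^{-\ell/4}+\sum_{j,k=0}^\ell|\Delta_{jk}|.
$$

\begin{claim}{Theorem 8.1}
For every random vector $X$ in $\R^n$,
$$
c_1A_\ell-n^{-\ell/4}\,\le\,\E_\theta\,\rho(F_\theta,\Phi)\,\le\,c_2A_\ell,
$$
where $c_1,c_2>0$ depend on $\ell$ only.
\end{claim}

By the triangle inequality and \eqref{tildeA}, $A\le\tilde A+A_4\le cA_4$.
Hence the case $\ell=4$ completes the proof of Theorem 1.2.

\vskip3mm
{\bf Proof.} For the normal vector, standard moment bounds give
\begin{equation}\label{gm}
\tilde\ep^2=\E_\theta\,\theta_1^\ell\le cn^{-\ell/2},\qquad
\E\tilde U^\ell\le\E(\tilde R^2-1)^\ell\le cn^{-\ell/2}.
\end{equation}
Let $a_{jk}(x)=\frac1{j!}\,\partial_R^j\,a_k(x/R)|_{R=1}$. We have $a_{00}=\Phi$, and every
other $a_{jk}$ is the product of $\phi$ and a polynomial of degree exactly $2j+k-1$.
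Taylor's formula on $Q$ and the inequality $|U|\ge\frac12$ on $Q^c$ show that,
uniformly in $x$,
\begin{equation}\label{tay}
\Big|1_Q\,a_k(x/R)-\sum_{j<\ell}a_{jk}(x)\,U^j\Big|\le c\,U^\ell,\qquad0\le k\le\ell.
\end{equation}
Also $\P(Q^c)\le2^\ell\,\E U^\ell$.

{\it Upper bound.} Put $\Pi(x)=\sum_{j,k<\ell}a_{jk}(x)\,\HH_k(\E\,U^jV^{\otimes k})$.
On $Q$ we have $|q^ka_k(b(x))-a_k(x/R)|\le c\delta$, because $a_k(y)$, $a_k'(y)$ and
$ya_k'(y)$ are bounded. By \eqref{dec} and \eqref{tay},
$$
\sup_x|G^\pm-N-\Pi|\le c\sum_{k<\ell}\E\,(\delta+U^\ell)\,|H_k(\ip Vg)|.
$$
Minkowski's inequality, \eqref{sand} and Proposition 5.1 with $t=0$ now give
$$
\Big\|\sup_x|G-\Pi|\Big\|_4\le c\,(\ep+\E U^\ell).
$$
By \eqref{gm}, the right-hand side is at most $cA_\ell$, and the same bound holds
with tildes. In addition, $\|\sup_x|\Pi-\tilde\Pi|\|_4\le cA_\ell$ by \eqref{iso}. Thus
\begin{equation}\label{L4}
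\|\rho\|_4\le cA_\ell.
\end{equation}

{\it Lower bound.} Put $d=\|\rho\|_2+n^{-\ell/4}$. We first show that
$\E U^\ell\le cd$. The distribution functions of $Rg_1$ and $\tilde Rg_1$ are $\E_gG$
and $\E_g\tilde G$, and they differ by at most $d$. After integration by parts, it follows
that the means of $\psi_i(x)=x^{2i}e^{-x^2/2}$, $0\le i<\ell$, under these two laws
differ by at most $cd$. With $y=(1+R^2)^{-1/2}$ we have
$$
\E_g\,\psi_i(Rg_1)=(2i-1)!!\ y\,(1-y^2)^i.
$$
These functions span the odd polynomials in $y$ of degree at most $2\ell-1$. Hence
$|\E\,\pi(y)-\E\,\pi(\tilde y)|\le cd$ for the polynomial
$$
\pi(y)=\int_{y_0}^y(z^2-y_0^2)^{\ell-1}\,dz,\qquad y_0=1/\sqrt2,
$$
which is odd up to an additive constant. On $[0,1]$, $\pi(y)$ is equivalent to
$(y-y_0)^\ell$ within constant factors. Also, $|y-y_0|$ is equivalent to $|U|$ for $R\ge0$.
Together with \eqref{gm}, this proves that $\E U^\ell\le cd$.

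It follows that $G(x)$ differs by at most $cd$ from
$$
\E\,1_Q\,h_1(x/R,\ip Vg)=\sum_{k\ge0}\HH_k\big(\E\,1_Q\,a_k(x/R)\,V^{\otimes k}\big),
$$
and likewise with tildes. Since $\|G(x)-\tilde G(x)\|_2\le d$, orthogonality,
\eqref{iso} and \eqref{tay} give
$$
\Big|\sum_{j<\ell}a_{jk}(x)\,\Delta_{jk}\Big|\le cd,\qquad x\in\R,\quad0\le k\le\ell.
$$
For fixed $k$, the functions $a_{jk}$, $0\le j<\ell$, are linearly independent.
So there are points $x_1,\dots,x_\ell$, depending only on $k$ and $\ell$, for which
the matrix $(a_{jk}(x_i))_{i,j}$ is invertible. Hence $|\Delta_{jk}|\le cd$ for $j<\ell$.
Also $|\Delta_{\ell k}|\le\E U^\ell+\E\tilde U^\ell\le cd$. We have shown that $A_\ell\le cd$.

Finally, by H\"older's inequality and \eqref{L4},
$$
\|\rho\|_2\le\|\rho\|_1^{1/3}\|\rho\|_4^{2/3}\le c\,\|\rho\|_1^{1/3}A_\ell^{2/3}.
$$
Thus $A_\ell\le c\,\|\rho\|_1^{1/3}A_\ell^{2/3}+cn^{-\ell/4}$, and Young's inequality gives
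$A_\ell\le c\,(\|\rho\|_1+n^{-\ell/4})$.
\qed

\section{{\bf Historical Remarks}}

{\bf 9.1. Rates of normal approximation.} The study of typical weighted sums
of dependent variables began with Sudakov \cite{Su} and with Diaconis and
Freedman \cite{DF}. Bounds of order $1/\sqrt n$ for $\E_\theta\,\rho(F_\theta,\Phi)$ under
moment conditions were obtained in \cite{BCG1}.

The role of the third and fourth moments of $\ip XY$ was recognized in \cite{BCG4}.
In the setting of Corollary 3.2, that paper gives an expansion of the average squared
$L^2$-distance between $F_\theta$ and $\Phi$ in terms of these moments, together with
the bound
$$
\E_\theta\,\rho^2(F_\theta,\Phi)\le\frac{c\log n}{n^3}\,\E\ip XY^3
+\frac{c\,(\log n)^2}{n^4}\,\E\ip XY^4.
$$
Theorem 1.2 removes both logarithms here, and Corollary 3.2 reverses the resulting inequality.

In the log-concave case, the thin-shell conjecture was proved by Klartag and
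Lehec \cite{KL}; see \cite{CK}, \cite{Le} for sharp constants and \cite{BKL} for the
Kannan--Lov\'asz--Simonovits conjecture. The rate $1/n$ for this class is due to
Hu \cite{H} in the Kantorovich distance and to Klartag \cite{K} in the Kolmogorov
distance. The estimate of third moments used in Proposition 2.3 also appears in \cite{H}.
The present paper relies on the log-concave theory only in Corollary 1.3.

\vskip3mm
{\bf 9.2. Origin of the methods.} Separating the first Hermite terms of an
empirical process, uniformly in $x$, is the reduction principle of Dehling and
Taqqu \cite{DT} for stationary Gaussian sequences; see also \cite{CM}.
Proposition 5.1 may be viewed as a quantitative form of it for an arbitrary
covariance structure.

The rotation of a Gaussian pair in Lemma 5.2 goes back to Maurey and Pisier \cite{P}.
Nourdin and Nualart \cite{NN} used a related representation, by iterated divergences,
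to prove tightness in the Breuer--Major theorem. The brackets \eqref{sand} of variable
width are in the spirit of adaptive truncation, cf. \cite{O}. A supremum over $x$ is
bounded by integrals of a function and its derivative in \cite{K} as well.

Proposition 6.1 is proved by the usual interpolation along the heat semigroup.
It belongs to the family of higher order concentration inequalities with mixed
tensor norms developed in \cite{La} and \cite{AW}.

\end{document}
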